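\documentclass{article}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz-cd}
\usepackage{hyperref}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{ex}[thm]{Example}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem*{thm*}{Theorem}
\DeclareMathOperator{\isom}{isom}
\DeclareMathOperator{\coas}{coas}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\md}{mod}
\DeclareMathOperator{\Det}{Det}
\DeclareMathOperator{\Pic}{Pic}
\newcommand{\gr}{\mathrm{gr}}
\newcommand{\vect}{\mathrm{vect}}
\newcommand{\Ka}{K_1^{\mathrm{aut}}}
\newcommand{\cA}{\mathcal{A}}\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}\newcommand{\cP}{\mathcal{P}}
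\newcommand{\cR}{\mathcal{R}}\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}\newcommand{\cW}{\mathcal{W}}
\newcommand{\RR}{\mathbb{R}}\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}\newcommand{\KK}{\mathbb{K}}
\newcommand{\cl}[1]{\langle #1\rangle}

\begin{document}

\title{On Determinant Functors for Tensor Triangulated Categories without Verdier Structures}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Aldrovandi and Lester proved that the virtual objects of a tensor triangulated category form a categorical ring if the tensor admits a Verdier structure. We determine what happens without this hypothesis. Every tensor triangulated category has a universal multiplicative determinant. Its target is the quotient of the groupoid of virtual objects by a bilinear pairing with values in $K_1$, and the vanishing of this pairing is strictly weaker than the Verdier condition. We then show that the quotient cannot be avoided. There is a symmetric tensor triangulated category whose virtual objects carry no categorical ring structure lifting the Grothendieck ring, and whose tensor product does not make $K_1$ a $K_0$-module.
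\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

Deligne \cite{De} attached to an exact category a Picard groupoid of virtual objects, which receives a universal determinant functor and has homotopy groups $K_0$ and $K_1$. Breuning \cite{Br} constructed the analogous functor $\det\colon\cT\to V(\cT)$ for a triangulated category $\cT$, and set $K_i(\cT)=\pi_iV(\cT)$ for $i=0,1$. Muro, Tonks and Witte \cite{MTW} gave explicit models for $V(\cT)$. They also proved that $K_1$ is additive on a triangle of exact functors, provided the resulting $3\times3$ diagrams satisfy a coherence condition.

The closest earlier work is that of Aldrovandi and Lester \cite{AL}, who proved a universal property for determinants in several variables. They deduced that if $\cT$ is tensor triangulated and its tensor \emph{admits a Verdier structure}, then $V(\cT)$ is a categorical ring and $K_1(\cT)$ is a $K_0(\cT)$-bimodule \cite[Theorem 5.9, Corollary 5.11]{AL}. The hypothesis comes from the axioms of May \cite{May} and Keller--Neeman \cite{KN}. It is not part of Balmer's definition \cite{Ba}, and $K_0(\cT)$ is a ring without it. One would therefore like to remove it.

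Our first result is the form the theorem takes for an arbitrary tensor triangulated category. Let $\md\cT$ be the abelian category of finitely presented functors on $\cT$, and let $\Ka(\cT)\subseteq K_1(\cT)$ be generated by the determinants of automorphisms.

\begin{thm*}[Theorems \ref{thm:defect} and \ref{thm:ring}, Corollary \ref{cor:module}, Example \ref{ex:rigid}]
For every tensor triangulated category $\cT$ there is a bilinear pairing, the \emph{defect}
\[
\omega\colon K_0(\md\cT)\times K_0(\md\cT)\to\Ka(\cT),
\]
with the following properties.
\begin{enumerate}
\item The quotient $V^\otimes(\cT)$ of $V(\cT)$ by the values of $\omega$ is a categorical ring, and it receives the universal multiplicative determinant. It is braided or symmetric when $\cT$ is.
\item $V(\cT)$ has a categorical ring structure making $\det$ multiplicative if and only if $\omega=0$. This condition is strictly weaker than the existence of a Verdier structure, even for rigid symmetric $\cT$.
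\item $\Ka(\cT)$ and $K_1(\cT)/\Ka(\cT)$ are always $K_0(\cT)$-bimodules.
\end{enumerate}
\end{thm*}

The defect can be nonzero for the derived category of a finite-dimensional algebra (Example \ref{ex:small}). This leaves open the possibility that $V(\cT)$ is always a categorical ring in some less canonical way, or at least that $K_1(\cT)$ is always a module. Our second result excludes both.

\begin{thm*}[Theorem \ref{thm:counter}]
There is an $\RR$-linear symmetric tensor triangulated category $\cT$ such that:
\begin{enumerate}
\item no categorical ring structure on $V(\cT)$ induces the product $[x][y]=[x\otimes y]$ on $K_0(\cT)$;
\item the maps $K_1(-\otimes x)$ are not additive on distinguished triangles, so they do not define an action of $K_0(\cT)$ on $K_1(\cT)$.
\end{enumerate}
\end{thm*}

Part (2) also shows that the additivity theorem of \cite{MTW}, for Breuning's $K_1$, fails if its coherence hypothesis is omitted. Our counterexamples are not rigid, and we do not know whether the defect of a rigid category can be nonzero.

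The obstruction behind part (1) is the one that prevents the mod $2$ Moore spectrum from being a ring. To realize it, we twist a pairing on the derived category of the quiver $A_2$ by a sign, create $2$-torsion in $K_0$ by adjoining infinite direct sums, and detect the outcome with orientations of real vector spaces. Along the way we show that the determinant of complexes, taken modulo polynomial homotopy, always descends to the triangulated homotopy category (Proposition \ref{prop:descent}).

Section \ref{sec:background} fixes conventions. The defect is studied in Section \ref{sec:defect}, and the universal categorical ring is built in Section \ref{sec:ring}. Section \ref{sec:construction} constructs the biexact functors from which the examples of Section \ref{sec:examples} are made.

\section{Background}\label{sec:background}

All categories are essentially small, apart from ambient categories of modules and their complexes.

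\subsection{Picard Groupoids}

Picard groupoids are symmetric and are written additively. The automorphism group of any object of $\cP$ is canonically $\pi_1\cP$. For parallel arrows $\phi,\psi$ we write $\phi-\psi\in\pi_1\cP$ for the class of $\psi^{-1}\phi$. The symmetry of $p+p$ defines a homomorphism $\eta\colon\pi_0\cP\to\pi_1\cP$ with $2\eta=0$.

For a subgroup $N\subseteq\pi_1\cP$, the quotient $\cP/N$ has the same objects as $\cP$, with $\phi$ and $\psi$ identified when $\phi-\psi\in N$. We write $BA$ for the Picard groupoid with one object and automorphism group $A$. If $\eta=0$, then $\cP\simeq\pi_0\cP\times B\pi_1\cP$.

Let $\coas\colon(a+b)+(c+d)\to(a+c)+(b+d)$ be the canonical arrow. A functor of several Picard groupoids is \emph{multiexact} if it is symmetric monoidal in each variable and the two expansions of $F(a+b,c+d)$ differ by $\coas$, for each pair of variables. A \emph{categorical ring} is a Picard groupoid with a second monoidal structure $\odot$ that is biexact and whose constraints are monoidal in each variable.

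\begin{lemma}\label{lem:moore}
Let $\cR$ be a categorical ring and let $p,q\in\pi_0\cR$ satisfy $2p=2q=0$. Then $\eta(pq)\in2\pi_1\cR$.
\end{lemma}

\begin{proof}
Choose representing objects, and put $f=p\odot-$ and $r=f(q)$. By biexactness, an arrow $p+p\to0$ gives a monoidal isomorphism $\theta\colon f+f\Rightarrow0$. An arrow $q+q\to0$ gives $\psi\colon r+r\cong f(q+q)\to f(0)\cong0$. Regard $\theta_{q+q}$ as an arrow $(r+r)+(r+r)\to0$. It equals $\psi+\psi$ because $\theta$ is natural and preserves units. It equals $(\theta_q+\theta_q)\circ\coas$ because $\theta$ is monoidal. Here $\coas$ transposes two copies of $r$, so $\eta(r)=2(\psi-\theta_q)$.
\end{proof}

\subsection{Determinant Functors}

An \emph{octahedron} on $X\xrightarrow{f}Y\xrightarrow{g}Z$ consists of distinguished triangles $\Delta_f=(f,i_1,q_1)$, $\Delta_{gf}=(gf,i,q)$, $\Delta_g=(g,i_3,q_3)$ and $\widetilde\Delta=(\bar g,\bar f,w)$ such that
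\begin{equation}\label{eq:oct}
\bar gi_1=ig,\quad q\bar g=q_1,\quad \bar fi=i_3,\quad q_3\bar f=(\Sigma f)q,\quad w=(\Sigma i_1)q_3.
\end{equation}
A triangle is \emph{split} if it is distinguished and its third map is zero.

A \emph{determinant} $D\colon\cT\to\cP$ is a functor on $\isom(\cT)$ together with an arrow $D(\Delta)\colon D(z)+D(x)\to D(y)$ for each distinguished triangle $\Delta\colon x\to y\to z\to\Sigma x$. These \emph{additivity data} are natural in isomorphisms of triangles and associative on octahedra, and the data of the two split triangles with middle term $x\oplus y$ differ by the symmetry. Composition with $\det$ identifies morphisms $V(\cT)\to\cP$ with determinants $\cT\to\cP$. If $\cT$ has a bounded t-structure, then $K_1(\cT)$ is Quillen's $K_1$ of the heart \cite{Br}.

A functor $F\colon\cT_1\times\cT_2\to\cT$ is \emph{biexact} if it is exact in each variable, with suspension isomorphisms
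\[
s^1\colon F(\Sigma x,y)\to\Sigma F(x,y),\qquad s^2\colon F(x,\Sigma y)\to\Sigma F(x,y)
\]
that are natural in both variables and anticommute. Multiexact functors are defined by imposing this on each pair of variables. A \emph{tensor triangulated category} has a biexact monoidal structure whose constraints, including the braiding if there is one, commute with the suspension isomorphisms.

A \emph{multi-determinant} $\cT_1\times\dots\times\cT_n\to\cP$ is a functor on isomorphisms that is a determinant in each variable, naturally in the other variables, and satisfies the \emph{Two Triangles Axiom}: the two arrows in \eqref{eq:phi} below agree for each pair of variables. Morphisms are natural transformations that respect all additivity data. We use the following result.

\begin{thm}[{\cite[Theorem 4.1, Corollary 4.2]{AL}}]\label{thm:AL}
Composition with $\det$ is an equivalence from the groupoid $\Pic(V(\cT_1),\dots,V(\cT_n);\cP)$ of multiexact functors to the groupoid $\Det(\cT_1,\dots,\cT_n;\cP)$ of multi-determinants.
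\end{thm}

\subsection{Verdier Structures}

Consider a $3\times3$ diagram with distinguished rows $x'\to y'\to z'$, $x\to y\to z$, $x''\to y''\to z''$ and distinguished columns. A \emph{Verdier structure} \cite[Definition 3.12]{AL} consists of a distinguished triangle $x'\to y\to A\to\Sigma x'$ on the diagonal map and of three octahedra. Two of them, on $x'\to x\to y$ and on $x'\to y'\to y$, produce triangles $x''\to A\to z$ and $z'\to A\to y''$. The third is on $x''\to A\to y''$. Up to rotation, it is formed by these two triangles, the last row and the last column.

For a diagram with a Verdier structure, the two arrows from the sum of the determinants of the four corners to $\det(y)$ coincide \cite[Lemma 3.9]{Br}. A biexact functor \emph{admits a Verdier structure} if all the diagrams $F(\Delta,\Delta')$ do.

\section{The Defect of a Biexact Functor}\label{sec:defect}

\subsection{The Group of Triangles}

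\begin{defn}
Let $G(\cT)$ be the abelian group generated by the isomorphism classes $\cl\Delta$ of distinguished triangles, with relations $\cl\Delta=0$ for split $\Delta$, and $\cl{\Delta_f}+\cl{\Delta_g}=\cl{\Delta_{gf}}+\cl{\widetilde\Delta}$ for each octahedron. Let $K_0^\oplus(\cT)$ be the split Grothendieck group. Define $\partial\colon G(\cT)\to K_0^\oplus(\cT)$ by $\partial\cl\Delta=[y]-[x]-[z]$.
\end{defn}

Recall from \cite{Fr} that $\cT\to\md\cT$ is a fully faithful homological functor. The objects of $\cT$ are injective in $\md\cT$, and every object of $\md\cT$ embeds in one of them. The next statement is an analogue of the correspondence between rank functions on $\cT$ and additive functions on $\md\cT$ proved in \cite{CGMZ}.

\begin{prop}\label{prop:freyd}
The assignment $\cl{(f,g,h)}\mapsto[\ker f]$ is an isomorphism $G(\cT)\cong K_0(\md\cT)$.
\end{prop}

\begin{proof}
In an octahedron, $\ker\bar g=\im\Sigma^{-1}w\cong\ker g/(\ker g\cap\im f)$. Also $[\ker gf]=[\ker f]+[\ker g\cap\im f]$. So the map is well defined. Write $\cl f$ for the class of a triangle on $f$. If $\ker g\subseteq\im f$, then $w=0$, and therefore
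\begin{equation}\label{eq:add}
\cl{gf}=\cl f+\cl g.
\end{equation}
In particular, following $f$ by a split monomorphism does not change $\cl f$.

For a subobject $M\subseteq x$, choose $f\colon x\to y$ with kernel $M$ and put $\cl M=\cl f$. If $f'\colon x\to y'$ is another choice, injectivity shows that $(f,f')\colon x\to y\oplus y'$ is obtained from each of $f$ and $f'$ by a split monomorphism. Hence $\cl f=\cl{f'}$. By \eqref{eq:add}, $\cl M$ is also unchanged if the embedding $M\subseteq x$ is followed by a split monomorphism. Given two embeddings of $M$, the diagonal embedding arises in this way from each. So $\cl M$ depends only on $M$.

Finally, for $M'\subseteq M\subseteq x$, choose $f$ with kernel $M'$ and $g$ with kernel $f(M)$. Then \eqref{eq:add} reads $\cl M=\cl{M'}+\cl{M/M'}$. Thus $[M]\mapsto\cl M$ is the inverse.
\end{proof}

Consider the Picard groupoid whose objects are the elements of $K_0^\oplus(\cT)$ and whose arrows $p\to q$ are the $\xi\in G(\cT)$ with $\partial\xi=q-p$. It receives a determinant sending $x$ to $[x]$, isomorphisms to $0$, and $\Delta$ to $\cl\Delta$. This induces $\rho\colon K_1(\cT)\to\ker\partial$. For a homomorphism $\chi\colon G(\cT)\to A$, let $D_\chi\colon\cT\to BA$ be the determinant that kills isomorphisms and has additivity data $\chi\cl\Delta$. It induces $\chi\rho$ on $\pi_1$.

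\begin{prop}\label{prop:exact}
There is an exact sequence
\[
0\to\Ka(\cT)\to K_1(\cT)\xrightarrow{\rho}G(\cT)\xrightarrow{\partial}K_0^\oplus(\cT)\to K_0(\cT)\to0.
\]
\end{prop}

\begin{proof}
Exactness at the last two groups is clear, and so are the equalities $\rho(\Ka)=0$ and $\partial\rho=0$. We prove the remaining inclusions using characters with values in $A=\mathbb Q/\ZZ$.

Let $\theta\colon K_1\to A$ kill $\Ka$. The class $\eta[x]$ is the determinant of the transposition of $x\oplus x$, so $V(\cT)/\Ka$ splits and $\theta$ is induced by a determinant $D\colon\cT\to BA$. Since $D$ kills automorphisms, we may assume that it kills all isomorphisms. Its values on split triangles then form a symmetric $2$-cocycle on the monoid of isomorphism classes. This cocycle defines a commutative monoid on which $A$ acts freely. The group $A$ injects into the group completion of this monoid and, being divisible, is a retract of it. So the cocycle is a coboundary, and we may assume that it vanishes. Now $D=D_\chi$ for some $\chi$, and $\theta=\chi\rho$. Hence $\ker\rho=\Ka$.

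Next let $\chi\colon G(\cT)\to A$ satisfy $\chi\rho=0$. The morphism $V(\cT)\to BA$ defined by $D_\chi$ factors through the discrete groupoid $K_0(\cT)$. It is trivial because $\operatorname{Ext}(K_0(\cT),A)=0$. So there is a function $\tau$ on isomorphism classes with $\chi\cl\Delta=\tau(y)-\tau(x)-\tau(z)$. Split triangles show that $\tau$ is additive. Thus $\chi=\tau\partial$ kills $\ker\partial$, and $\im\rho=\ker\partial$.
\end{proof}

\subsection{The Defect Pairing}

Let $F\colon\cT_1\times\cT_2\to\cT$ be biexact, and abbreviate $\det F(-,-)$ to $[-,-]$. Distinguished triangles $\Delta\colon x\to y\to z$ in $\cT_1$ and $\Delta'\colon x'\to y'\to z'$ in $\cT_2$ give two arrows from $([z,z']+[x,z'])+([z,x']+[x,x'])$ to $[y,y']$:
\begin{equation}\label{eq:phi}
\phi_1=[y,\Delta']\circ([\Delta,z']+[\Delta,x']),\qquad
\phi_2=[\Delta,y']\circ([z,\Delta']+[x,\Delta'])\circ\coas.
\end{equation}

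\begin{defn}
The \emph{defect} of $F$ is $\omega_F(\Delta,\Delta')=\phi_1-\phi_2\in K_1(\cT)$.
\end{defn}

The defect vanishes if $F(\Delta,\Delta')$ has a Verdier structure. We write $F(t,-)_*$ for the induced map on $K_1$. It is additive in $t$ for direct sums, so it makes sense for $t\in K_0^\oplus(\cT_1)$.

\begin{thm}\label{thm:defect}
The defect defines a bilinear map $\omega_F\colon G(\cT_1)\times G(\cT_2)\to\Ka(\cT)$. For $\xi_i\in G(\cT_i)$ and $\gamma_i\in K_1(\cT_i)$,
\begin{equation}\label{eq:failure}
F(\partial\xi_1,-)_*\gamma_2=\omega_F(\xi_1,\rho\gamma_2),\qquad
F(-,\partial\xi_2)_*\gamma_1=-\omega_F(\rho\gamma_1,\xi_2).
\end{equation}
\end{thm}

\begin{proof}
Fix $\Delta$. The arrows $[\Delta,t]$ form a natural isomorphism between the functors underlying the determinants $[z,-]+[x,-]$ and $[y,-]$. Under this isomorphism their additivity data differ by $\omega_F(\Delta,-)$. Both sets of data are natural and associative. So $\omega_F(\Delta,-)$ is invariant under isomorphism and satisfies the octahedral relation.

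If $\Delta'$ is split, then $F(\Delta,\Delta')$ is the direct sum of two diagrams, each with one zero triangle and two equal triangles joined by identities. These have evident Verdier structures, hence so does their sum. Thus $\omega_F(\Delta,-)$ is a homomorphism $\chi$ on $G(\cT_2)$, and
\[
[y,-]\cong[z,-]+[x,-]+D_\chi
\]
as determinants. Passing to $\pi_1$ gives the first formula in \eqref{eq:failure}. Exchanging the variables exchanges $\phi_1$ and $\phi_2$, which gives bilinearity and the second formula.

By Proposition \ref{prop:exact}, it remains to prove that $\rho\omega_F=0$. Extend $\Delta$ and $\Delta'$ to long sequences $(x_i)$ and $(x'_j)$, with $x_0=x$ and $x'_0=x'$. The objects $E_{ij}=F(x_i,x'_j)$ form a commutative diagram in $\md\cT$ with exact rows and columns. We use the following classes in $K_0(\md\cT)$:
\begin{itemize}
\item $h_{ij}$ and $v_{ij}$, of the kernels of $E_{ij}\to E_{i+1,j}$ and $E_{ij}\to E_{i,j+1}$;
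\item $c_{ij}$, of the intersection of these two kernels;
\item $d_{ij}$, of the image of $E_{i-1,j-1}\to E_{ij}$.
\end{itemize}
Exactness gives
\[
h_{ij}=c_{ij}+d_{i,j+1},\qquad v_{ij}=c_{ij}+d_{i+1,j},\qquad h_{ij}+h_{i+1,j}=[E_{ij}]=v_{ij}+v_{i,j+1}.
\]
It follows that $c_{ij}-d_{ij}$ depends only on $i+j$; call it $t_{i+j}$. Then $h_{0n}=t_n+d_{0n}+d_{0,n+1}$ and $v_{n0}=t_n+d_{n0}+d_{n+1,0}$. By Proposition \ref{prop:freyd},
\[
\rho\omega_F(\Delta,\Delta')=\sum_{n=0}^2(-1)^n(h_{0n}-v_{n0})=d_{03}-d_{30}.
\]
Both terms are the class of the suspension of $\im(E_{-1,-1}\to E_{00})$, so they cancel.
\end{proof}

\begin{rmk}\label{rmk:functorial}
Say that a multiexact functor $F$ has \emph{zero defect} if it does in each pair of variables. By construction, this holds exactly when $\det\circ F$ is a multi-determinant. Such functors are closed under composition. Indeed, each defect of a composite is either a defect of the outer functor or the image of a defect of an inner one under an exact functor. The same two cases show that multi-determinants pull back along them. They thus form the largest sub-multicategory on which $\Det(-;\cP)$ is functorial by pullback for every $\cP$. It contains the multicategory of functors with Verdier structure used in \cite[\S4.2]{AL}.
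\end{rmk}

\section{Universal Multiplicative Determinants}\label{sec:ring}

In this section $\cT$ is any tensor triangulated category, and $\omega$ is the defect of $\otimes$.

\begin{defn}
Let $\cR$ be a categorical ring. A determinant $D\colon\cT\to\cR$ is \emph{multiplicative} if it is equipped with the structure of a monoidal functor $(\isom(\cT),\otimes)\to(\cR,\odot)$ whose constraint $D(x)\odot D(y)\to D(x\otimes y)$ respects the additivity data in each variable.
\end{defn}

Let $\Omega\subseteq K_1(\cT)$ be generated by the values of $\omega$. Put $V^\otimes(\cT)=V(\cT)/\Omega$, and let $d\colon\cT\to V^\otimes(\cT)$ be the induced determinant.

\begin{thm}\label{thm:ring}
$V^\otimes(\cT)$ is a categorical ring, braided or symmetric if $\cT$ is, and $d$ is multiplicative. For each categorical ring $\cR$, composition with $d$ is an equivalence from the groupoid of homomorphisms of categorical rings $V^\otimes(\cT)\to\cR$ to the groupoid of multiplicative determinants $\cT\to\cR$.

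In particular, $V(\cT)$ has a categorical ring structure making $\det$ multiplicative if and only if $\omega=0$.
\end{thm}

\begin{proof}
Write $\overline V=V^\otimes(\cT)$. The functor $V(\cT)\to\overline V$ is full and bijective on objects. By Theorem \ref{thm:AL}, the restriction
\begin{equation}\label{eq:ff}
\Pic(\overline V,\dots,\overline V;\cP)\to\Det(\cT,\dots,\cT;\cP)
\end{equation}
is therefore fully faithful. A multiexact functor $f$ on $V(\cT)$ descends to $\overline V$ exactly when each $f(v_1,\dots,-,\dots,v_n)$ kills $\Omega$. The map that this functor induces on $\pi_1$ is additive in each $[v_i]$, and the classes of objects of $\cT$ generate $\pi_0$. Hence the essential image of \eqref{eq:ff} consists of the multi-determinants $D$ for which all the determinants $D(t_1,\dots,-,\dots,t_n)$, with $t_i\in\cT$, kill $\Omega$.

The associator gives
\[
(t\otimes-)_*\omega(\Delta,\Delta')=\omega(t\otimes\Delta,\Delta'),\qquad
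(-\otimes t)_*\omega(\Delta,\Delta')=\omega(\Delta,\Delta'\otimes t).
\]
So $\Omega$ is stable under tensoring on either side. The functor $d\circ\otimes$ satisfies the Two Triangles Axiom by the definition of $\Omega$, and it lies in the essential image of \eqref{eq:ff} by this stability. We obtain a biexact functor $\odot$ on $\overline V$ and an isomorphism of multi-determinants $d(x)\odot d(y)\cong d(x\otimes y)$.

Through this isomorphism, any iterated $\odot$-product of variables and copies of $d(\mathbf 1)$ restricts to $d$ of the corresponding iterated tensor product. The associator, the unitors and any braiding of $\cT$ commute with suspension, so they induce morphisms between these multi-determinants. Since \eqref{eq:ff} is fully faithful, they lift uniquely to constraints for $\odot$. The pentagon, triangle, hexagon and symmetry axioms hold whenever they hold in $\cT$, again by faithfulness. By construction $d$ is multiplicative.

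Now let $D\colon\cT\to\cR$ be multiplicative. Biexactness of the product of $\cR$ implies that $D(x)\odot D(y)$ satisfies the Two Triangles Axiom. Then so does $D(x\otimes y)$, which means that $D$ kills $\Omega$. Thus $D\cong f\circ d$ for a morphism of Picard groupoids $f\colon\overline V\to\cR$. Full faithfulness of \eqref{eq:ff}, for $n\leq3$, shows that the monoidal structure of $D$ lifts uniquely to $f$, and that monoidal transformations lift uniquely as well.

Finally, if $\det$ is multiplicative, the previous paragraph with $D=\det$ shows that $\Omega=0$. The converse is the first assertion.
\end{proof}

\begin{cor}\label{cor:module}
The tensor product makes $K_1(\cT)/\Omega$, $\Ka(\cT)$ and $K_1(\cT)/\Ka(\cT)$ into $K_0(\cT)$-bimodules. It makes $K_1(\cT)$ a $K_0(\cT)$-bimodule if and only if $\omega(\xi,\xi')=0$ whenever $\partial\xi=0$ or $\partial\xi'=0$.
\end{cor}

\begin{proof}
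The group $K_1(\cT)$ is a $K_0^\oplus(\cT)$-bimodule, and $\Ka(\cT)$ is a sub-bimodule. The action of the kernel $\im\partial$ of $K_0^\oplus(\cT)\to K_0(\cT)$ is given by \eqref{eq:failure}. It has image in $\Omega\subseteq\Ka(\cT)$, and it kills $\ker\rho=\Ka(\cT)$. The last assertion follows from $\im\rho=\ker\partial$.
\end{proof}

\section{Construction of Biexact Functors}\label{sec:construction}

We write $\gr$ for the category of finite-dimensional graded vector spaces over a field $k$. The suspension raises degrees by one, the distinguished triangles are the exact ones, and $K_1(\gr)=k^\times$, written multiplicatively.

\subsection{The Basic Pairing}

Let $\cA$ be the bounded derived category of the quiver $A_2$ over $k$. Its indecomposable objects are $P_n$, $n\in\ZZ$, with $\Sigma P_n=P_{n+3}$. The morphisms between them are spanned by the identities and by maps $\epsilon_n\colon P_n\to P_{n+1}$ with $\epsilon_{n+1}\epsilon_n=0$. We normalize them so that $\Sigma\epsilon_n=-\epsilon_{n+3}$ and the triangles $\Delta_n=(\epsilon_n,\epsilon_{n+1},\epsilon_{n+2})$ are distinguished. Every distinguished triangle is a direct sum of triangles $\Delta_n$ and rotations of the trivial triangles on the $P_n$.

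Define a bilinear functor $E\colon\cA\times\cA\to\gr$ as follows. If $i+j\equiv2\pmod3$, put $E(P_i,P_j)=0$. Otherwise $E(P_i,P_j)$ has one basis vector $e_{ij}$, of degree $m=\lfloor(i+j)/3\rfloor$. For $i+j\equiv0\pmod 3$, put
\[
E(\epsilon_i,1)e_{ij}=e_{i+1,j},\qquad E(1,\epsilon_j)e_{ij}=e_{i,j+1}.
\]
For $\lambda\in k^\times$, let $E_\lambda$ be $E$ with the suspension isomorphisms
\[
s^1(e_{i+3,j})=\lambda(-1)^{i+m}e_{ij},\qquad s^2(e_{i,j+3})=(-1)^je_{ij}.
\]
The signs $(-1)^i$ and $(-1)^j$ make these natural, and the sign $(-1)^m$ makes them anticommute. The degree $m$ part of $E(-,P_j)$ is $\Hom(P_{3m-j},-)$, and similarly in the other variable. So $E_\lambda$ is biexact. Rescaling by $\lambda$ is suggested by the known ambiguity of triangulations \cite{He}.

Put $Q=P_{-2}\oplus P_0\oplus P_2$. Let $\Theta$ be the distinguished triangle $P_{-2}\to0\to P_1\xrightarrow{1}P_1$, and put $\xi_0=\cl{\Delta_0}+\cl\Theta$. Then $\partial\xi_0=-[Q]$, so $[Q]=0$ in $K_0(\cA)$. From the definition,
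\begin{equation}\label{eq:QQ}
E(Q,Q)=\Sigma^{-1}k^2\oplus k^3\oplus\Sigma k.
\end{equation}

\begin{lemma}\label{lem:twist}
For $\xi=\cl{\Delta_0}$ and for $\xi=\xi_0$, we have $\omega_{E_\lambda}(\xi,\Delta_0)=\lambda\,\omega_{E_1}(\xi,\Delta_0)$.
\end{lemma}

\begin{proof}
Let $(f,g,h)$ be distinguished in $\gr$. Scaling a complement of $\im g$ by $\lambda$ gives an isomorphism from $(f,g,\lambda h)$ to $(f,g,h)$. Their additivity data therefore differ by $\lambda^r$, where $r$ is the Euler characteristic of $\im h$.

For a triangle $\Delta$ of $\cA$ with third map $h$, let $r_j$ be the Euler characteristic of $\im E(h,P_j)$. By \eqref{eq:phi}, passing from $E_1$ to $E_\lambda$ multiplies $\omega(\Delta,\Delta_0)$ by $\lambda^{r_0-r_1+r_2}$. The triple $(r_0,r_1,r_2)$ is $(0,-1,0)$ for $\Delta_0$ and $(1,0,-1)$ for $\Theta$.
\end{proof}

For the rest of this section $k=\RR$. Let $\cD=\gr\times\cA\times\cA$, with objects $x=(x_0,x_+,x_-)$. Define a biexact functor $\Phi\colon\cD\times\cD\to\gr$ by
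\[
\Phi(x,y)=(x_0\otimes y_0)\oplus E_1(x_+,y_+)\oplus E_1(x_+,y_-)\oplus E_1(x_-,y_+)\oplus E_{-1}(x_-,y_-).
\]
Put $a=(\RR^2,Q,Q)$ and $a'=(0,Q,Q)$.

\begin{lemma}\label{lem:IJ}
The functors $\Phi(a,-)$ and $\Phi(a',-)$ carry natural complex structures $I$ commuting with $s^2$. The functor $\Phi(-,a)$ carries a natural complex structure $J$ commuting with $s^1$. On each homogeneous component $W_m$ of $W=\Phi(a,a)$, the structures $I$ and $J$ induce the same orientation.
\end{lemma}

\begin{proof}
Let $\iota$ be the standard complex structure of $\RR^2$ and let $\delta=\operatorname{diag}(1,-1)$, so that $\iota\delta=-\delta\iota$. Since $s^2$ does not depend on $\lambda$, we have
\[
\Phi(a,y)=\RR^2\otimes\bigl(y_0\oplus E(Q,y_+)\oplus E(Q,y_-)\bigr)
\]
as exact functors. Put $I=\iota\otimes1$, and do the same for $a'$. In the other variable,
\[
\Phi(x,a)=\bigl(x_0\oplus E(x_+,Q)\oplus E(x_-,Q)\bigr)\otimes\RR^2.
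\]
On the third summand the suspension isomorphism is that of $E_1$ tensored with $\delta$. Put $J=1\otimes\iota$ on the first two summands, and $J=(-1)^m\otimes\iota$ on the degree $m$ part of the third. The sign $(-1)^m$ compensates for $\iota\delta=-\delta\iota$, so $J$ commutes with $s^1$.

Now $W=\RR^2\otimes(\RR\oplus E(Q,Q))\otimes\RR^2$ and $I=\iota\otimes1\otimes1$. By \eqref{eq:QQ}, $(W_0,I,J)$ is a sum of four copies of $(\RR^2\otimes\RR^2,\iota\otimes1,1\otimes\iota)$, so the two orientations agree. On $W_{\pm1}$ we have $J=\delta\otimes1\otimes\iota$, which anticommutes with $I$. There $I\cos\theta+J\sin\theta$ is a path of complex structures from $I$ to $J$.
\end{proof}

\subsection{Determinants on Homotopy Categories}

Let $\cB$ be an idempotent complete additive category, with the split exact structure. By Knudsen's theorem \cite{Kn}, see also \cite{MTW}, Deligne's universal determinant $\cB\to V(\cB)$ extends, naturally in $\cB$, to bounded complexes. The extension is defined on homotopy equivalences and depends only on their homotopy classes. It has additivity data for degreewise split exact sequences, and these are natural, associative and commutative.

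In general this extension is not a determinant on the triangulated category $K^b(\cB)$, as Knudsen and Mumford \cite{KM} observed. Let $\cB[t]$ be the idempotent completion of the category with the objects of $\cB$ and morphism groups $\Hom(b,b')[t]$. Put
\[
N(\cB)=(\mathrm{ev}_1-\mathrm{ev}_0)K_1(\cB[t])\subseteq K_1(\cB).
\]

\begin{prop}\label{prop:descent}
Knudsen's extension induces a determinant $D\colon K^b(\cB)\to V(\cB)/N(\cB)$ of triangulated categories.
\end{prop}

\begin{proof}
Call an automorphism $u$ of a complex $C$ \emph{null} if there is a unit $u(t)\in\End_{K^b(\cB)}(C)[t]$ with $u(0)=1$ and $u(1)=u$. Such a $u(t)$ is an automorphism in $K^b(\cB[t])$, so $D(u)=0$.

Every distinguished triangle is isomorphic to the triangle of a degreewise split exact sequence. We use such an isomorphism to define its additivity data. To check independence of the choice, let $(\alpha,\beta,\gamma)$ be an isomorphism between the triangles of two such sequences. By the homotopy extension property, we may represent $\alpha$ and $\beta$ so that the first square commutes strictly. They then induce a map $\gamma'$ of the quotients, and $(\alpha,\beta,\gamma')$ respects the additivity data. The endomorphism $\phi=\gamma'^{-1}\gamma-1$ kills the second map of the triangle and is killed by the third, so $\phi^2=0$. Hence $1+\phi$ is null and $D(\gamma)=D(\gamma')$. Naturality and commutativity follow.

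For associativity, we may assume that $f$ and $g$ are degreewise split monomorphisms and that $\Delta_f,\Delta_g,\Delta_{gf}$ are given by their quotients. The quotients also give an octahedron with fourth triangle $(\bar g,\bar f,w)$, for which associativity holds. Let $(\bar g',\bar f',w)$ be the fourth triangle of any other octahedron on the same three triangles, and let $C$ be the cone of $gf$. The two fourth triangles have the same third map. So there is an automorphism $u$ of $C$ with $u\bar g=\bar g'$ and $\bar f'u=\bar f$. It suffices to show that $u$ is null.

We use \eqref{eq:oct} for both octahedra. Since $(\bar g'-\bar g)i_1=0$, we can write $\bar g'-\bar g=\mu q_1$. Put $\nu=\mu q\in\End(C)$. Then
\[
\nu i=0,\qquad \nu\bar g=\nu\bar g'=\bar g'-\bar g.
\]
Let $S$ be the class of morphisms $c$ with target $C$ such that $q_3\bar fc=0$. By exactness, $S$ consists of the morphisms $iz+\bar gy$. Since $q_3\bar f=q_3\bar f'$, it also consists of the morphisms $iz+\bar g'y$. Evaluating on these forms gives
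\[
\nu S\subseteq S,\qquad \nu^2S=0,\qquad \bar f(1-\nu)c=\bar f'c\quad(c\in S).
\]
Moreover $q_3\bar f'u=q_3\bar f'$, so $u-1\in S$ and $uS\subseteq S$.

Define $\nu'$ by $1-\nu'=(1-\nu)u$. Then $\nu'\bar g=0$. For $c\in S$ we have $\bar f(1-\nu')c=\bar f'uc=\bar fc$, so $\nu'c$ factors through $\bar g$. Thus $\nu'^2S=0$. The difference $\sigma=\nu-\nu'=(1-\nu)(u-1)$ lies in $S$. Computing in $\End(C)[[t]]$, we find
\[
u(t):=(1-t\nu)^{-1}(1-t\nu')=1+(t+t^2\nu)\sigma,\qquad
u(t)^{-1}=1-(t+t^2\nu')\sigma.
\]
Both are polynomials. Finally $u(0)=1$ and $u(1)=1+(1-\nu^2)(u-1)=u$.
\end{proof}

\subsection{Cones of Additive Functors}

We use a version of Karoubi's cone construction \cite{Ka}. For an additive category $\cB$, let $\cB^\infty$ be the category of countable formal direct sums of objects of $\cB$, with column-finite matrices as morphisms. A morphism is \emph{finite} if it has finitely many nonzero rows. Equivalently, it factors through an object of $\cB$.

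\begin{defn}
Let $\phi\colon\cS\to\cB$ be a faithful additive functor between idempotent complete categories. The category $C_0(\phi)$ has as objects the pairs $(b,s)$ with $b\in\cB$ and $s\in\cS^\infty$. Its morphisms are the maps $b\oplus\phi s\to b'\oplus\phi s'$ in $\cB^\infty$ that are the sum of a finite map and a map $\phi(T)$ with $T\colon s\to s'$. The \emph{cone} $C(\phi)$ is the idempotent completion of $C_0(\phi)$.
\end{defn}

A commutative square of functors induces a functor between cones. We write $\KK$ for nonconnective $K$-theory, which is unchanged by idempotent completion.

\begin{lemma}\label{lem:cofibre}
The spectrum $\KK(C(\phi))$ is the cofibre of $\KK(\cS)\to\KK(\cB)$, naturally in $\phi$.
\end{lemma}

\begin{proof}
Schlichting's localization theorem \cite[Theorem 2.10]{Sch}, for split exact structures, says the following. Let $\cB\subseteq\mathcal U$ be a full, idempotent complete additive subcategory. Suppose that each map from an object of $\cB$ to an object $u$ factors through a direct summand of $u$ lying in $\cB$. Then $\KK(\cB)\to\KK(\mathcal U)\to\KK(\mathcal U/\cB)$ is a fibre sequence.

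This applies to $\cS\subseteq\cS^\infty$ and to $\cB\subseteq C_0(\phi)$. Since $\phi$ is faithful, the functor $s\mapsto(0,s)$ induces an equivalence $\cS^\infty/\cS\simeq C_0(\phi)/\cB$. Finally, $\KK(\cS^\infty)=0$ by the Eilenberg swindle.
\end{proof}

Let $\vect_\RR$ and $\vect_\CC$ be the categories of finite-dimensional vector spaces. Let $\cW=\vect_\RR^3$, with objects $(U_{-1},U_0,U_1)$. The real vector space $\bigoplus_mU_m\otimes W_m$ has the two complex structures $I$ and $J$, which give a commutative square of faithful functors
\begin{equation}\label{eq:square}
\begin{tikzcd}
\cW\arrow[r,"J"]\arrow[d,"I"']&\vect_\CC\arrow[d]\\
\vect_\CC\arrow[r]&\vect_\RR.
\end{tikzcd}
\end{equation}
Let $\cS_1$ and $\cB_1$ be the cones of the top and bottom rows. Let $\psi\colon\cS_1\to\cB_1$ be the induced functor, and put $\cB_2=C(\psi)$. All these categories have faithful ``underlying space'' functors to real vector spaces, and $\vect_\RR\subseteq\cB_1\subseteq\cB_2$.

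\begin{lemma}\label{lem:regular}
Let $\phi$ be any of the four functors in \eqref{eq:square}. A bounded complex in $C(\phi)$ whose underlying complex of vector spaces is exact is contractible.
\end{lemma}

\begin{proof}
Let $f$ be a morphism of $C_0(\phi)$ equal to $\phi(T)$ modulo finite maps. Choose $T'$ with $TT'T=T$, and put $g_0=\phi(T')$. Then $f_1=f-fg_0f$ has finite rank, so $f_1g_1f_1=f_1$ for some $g_1$ of finite rank. The morphism $g=g_0+(1-g_0f)g_1(1-fg_0)$ satisfies $fgf=f$.

The existence of such a $g$ passes to $C(\phi)$, where it means that every morphism is the direct sum of an isomorphism and a zero map. So every bounded complex is the sum of a contractible complex and one with zero differential. Faithfulness forces the latter to vanish.
\end{proof}

\begin{prop}\label{prop:sign}
There is a homomorphism $\sgn\colon K_1(K^b(\cB_2))\to\{\pm1\}$ whose composite with $\RR^\times=K_1(\gr)\to K_1(K^b(\cB_2))$ is the sign.
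\end{prop}

\begin{proof}
By Lemma \ref{lem:cofibre}, $\KK(\cB_2)$ is the total cofibre of $\KK$ applied to \eqref{eq:square}. At each corner, $\KK$ is the group completion of the groupoid of isomorphisms.

Let $\mathcal O$ be the Picard groupoid of $\ZZ/2$-graded $\{\pm1\}$-torsors, with the Koszul symmetry. Sending a real vector space to its set of orientations, graded by dimension, defines a symmetric monoidal functor $\isom(\vect_\RR)\to\mathcal O$. The complex orientation trivializes it monoidally on both copies of $\vect_\CC$. By Lemma \ref{lem:IJ}, the two induced trivializations on $\cW$ are equal. So the map from $\KK(\vect_\RR)$ to the spectrum of $\mathcal O$ extends to the total cofibre. On $\pi_1$, this extends the sign to a homomorphism $K_1(\cB_2)\to\{\pm1\}$.

Let $\cB_2'$ be obtained by the same construction after tensoring \eqref{eq:square} with $\RR[t]$. By homotopy invariance at the four corners, the inclusion of constants $\cB_2\to\cB_2'$ is a $\KK$-equivalence. The evaluations at $0$ and $1$ are both left inverse to it, so they agree on $K_1(\cB_2')$. The two evaluations on $\cB_2[t]$ factor through $\cB_2'$, and hence $N(\cB_2)=0$. Proposition \ref{prop:descent} now gives a homomorphism $K_1(K^b(\cB_2))\to K_1(\cB_2)$ that preserves the determinants of automorphisms of objects of $\cB_2$. Composing the two homomorphisms gives $\sgn$.
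\end{proof}

\subsection{Killing the Class of an Object}

We identify $\cD$ with the bounded homotopy category of finitely generated projective modules over $\Lambda=\RR\times\RR A_2\times\RR A_2$. We view $\cD^\infty$ inside the homotopy category of all projective modules.

\begin{lemma}\label{lem:kill}
For each nonzero $b\in\cD$ there is an $\RR$-linear triangulated category $\cD_b\supseteq\cD$ with the following properties.
\begin{enumerate}
\item Its objects are the complexes $d\oplus(U\otimes b)$, where $d\in\cD$ and $U$ is a bounded graded vector space of at most countable dimension.
\item The forgetful functor to the homotopy category of projective modules is exact. It sends each morphism to the sum of a finite map and a map $T\otimes1_b$, with $T$ graded linear.
\item $[b]=0$ in $K_0^\oplus(\cD_b)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Consider the bounded complexes whose underlying graded module is given as $d\oplus(U\otimes b)$, with $d$ finitely generated projective, and whose differential is congruent modulo finite rank to $\delta\otimes1+1\otimes\partial_b$ for some $\delta\colon U\to U$ of degree $-1$. As morphisms of any degree, take the $\Lambda$-linear maps congruent to some $T\otimes1$ modulo finite rank. This dg category is closed under shifts and cones. Its homotopy category is therefore triangulated, and the forgetful functor is exact.

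We claim that each object is isomorphic to one as in (1). The map $\delta^2$ has finite rank. After precomposing $\delta$ with a graded projection onto $\ker\delta^2$, we may assume that $\delta^2=0$. Write $(U,\delta)=\bigoplus_PV_P\otimes P$, where $P$ runs over finitely many indecomposable complexes of vector spaces. The actual differential differs from that of $U\otimes b$ by a map $\kappa$ of finite rank. Choose decompositions $V_P=V_P^0\oplus V_P^1$, with $V_P^0$ finite-dimensional, and let $U=U^0\oplus U^1$ be the resulting decomposition. We can arrange that $\kappa$ kills $U^1\otimes b$ and has image in $d\oplus(U^0\otimes b)$. The object is then the direct sum of a finite-dimensional complex and $U^1\otimes b$. Replacing $U^1$ by its homology proves the claim.

Let $\cD_b$ be the full subcategory of objects as in (1). Between such objects $T\otimes1$ is a chain map. So the finite-rank part of a chain map is again a chain map, and it lands in a finite-dimensional direct summand. This gives (2). For (3), note that $U\otimes b\cong b\oplus(U\otimes b)$ if $U$ is infinite-dimensional and concentrated in degree $0$.
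\end{proof}

\subsection{Extension of the Pairing}

\begin{prop}\label{prop:extend}
The composite of $\Phi$ with $\gr\to K^b(\cB_2)$ extends to bilinear biexact functors
\[
\Phi_2\colon\cD_a\times\cD_a\to K^b(\cB_2),\qquad \Phi_1'\colon\cD_{a'}\times\cD\to K^b(\cB_2).
\]
\end{prop}

\begin{proof}
Extend $\Phi$, with $s^1$ and $s^2$, to $\cD^\infty\times\cD^\infty$ by direct sums. We shall lift this extension to graded objects of $\cB_2$, viewed as complexes with zero differential. The underlying space functor is faithful, so functoriality, naturality and anticommutativity will be inherited.

\emph{The lift.} Let $x=d\oplus(U\otimes a)$ and $y=d'\oplus(U'\otimes a)$. Using $s^1$ and $s^2$ to extract $U$ and $U'$, define
\begin{align*}
\Phi_1(x,d')&=\Phi(d,d')\oplus\bigl(U\otimes\Phi(a,d')\bigr)&&\text{in $\cB_1$, by means of $I$},\\
\Psi(x)&=\Phi(d,a)\oplus(U\otimes W)&&\text{in $\cS_1$, by means of $J$},\\
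\Phi_2(x,y)&=\Phi_1(x,d')\oplus\bigl(\Psi(x)\otimes U'\bigr)&&\text{in $\cB_2$}.
\end{align*}
The last line makes sense because $\psi\Psi(x)=\Phi_1(x,a)$.

A finite morphism of $x$ induces finite-rank maps on $\Phi_1$ and $\Psi$, and the map on $\Psi$ is $J$-linear. A morphism $T\otimes1$ induces $T\otimes1$ on both. A morphism of $d'$ induces an $I$-linear map on $U\otimes\Phi(a,d')$. By Lemma \ref{lem:IJ}(first two assertions) and the anticommutativity of $s^1$ and $s^2$, the suspension isomorphisms of $\Phi_1$ lie in $\cB_1$ and that of $\Psi$ lies in $\cS_1$.

Consequently, a morphism $f$ of $x$ acts on $\Phi_2$ by $\Phi_1(f,d')\oplus(\Psi(f)\otimes1)$, which lies in $\cB_2$. A finite morphism of $y$ acts by a finite matrix over $\cB_1$, and $T\otimes1$ acts by $1\otimes T$. On $\Psi(x)\otimes U'$, the map $s^2$ is the identity, and $s^1$ is $s^1\otimes1$ up to a sign in each degree of $U'$. All of these lie in $\cB_2$.

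\emph{Exactness.} A triangle of bounded graded objects of $\cB_2$ unrolls to a bounded complex. If this complex is contractible, the triangle is a direct sum of rotated trivial triangles, and so it is distinguished in $K^b(\cB_2)$. For $t\in\cD$, each homogeneous component of $\Phi(-,t)$ or $\Phi(t,-)$ is corepresented by an object of $\cD$. This remains true on $\cD^\infty$. By Lemma \ref{lem:kill}(2), these functors take distinguished triangles of $\cD_a$ to exact sequences of vector spaces.

Let $\Delta$ be distinguished in $\cD_a$. By Lemma \ref{lem:regular}, $\Phi_1(\Delta,d')$ is contractible in $\cB_1$ and $\Psi(\Delta)$ is contractible in $\cS_1$. Hence $\Phi_2(\Delta,y)$ is contractible.

For the second variable, it is enough to treat $x=d$, and $x=U\otimes a$ with $U$ in a single degree. The functor $\Phi_2(d,-)$ factors through the cone of the right column of \eqref{eq:square}. That cone maps to $\cB_2$ through the inclusions $\vect_\CC\subseteq\cS_1$ and $\vect_\RR\subseteq\cB_1$. The functor $\Phi_2(U\otimes a,-)$ factors as
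\[
y\longmapsto\Phi(a,d')\oplus(W\otimes U')
\]
with values in the cone of the left column, followed by the functor to $\cB_2$ induced by $U\otimes-\colon\cW\to\cS_1$ and $U\otimes-\colon\vect_\CC\to\cB_1$. In both cases Lemma \ref{lem:regular} applies in the intermediate cone. So $\Phi_2(x,\Delta)$ is contractible.

The functor $\Phi_1'$ is defined as $\Phi_1$ was, with $a'$ in place of $a$. It takes values in $\cB_1\subseteq\cB_2$, and Lemma \ref{lem:regular} shows that it is exact in both variables.
\end{proof}

\section{Tensor Triangulated Categories without Verdier Structures}\label{sec:examples}

We begin with an example covered by Theorem \ref{thm:ring} and not by \cite{AL}. It is a graded relative of the triangulations of free modules over the dual numbers considered in \cite{MSS}.

\begin{ex}\label{ex:rigid}
Let $k$ have characteristic $2$. As an additive category, $\cA$ is the category of finitely generated graded free modules over $k[\epsilon]/(\epsilon^2)$. The tensor product over this ring is rigid and symmetric, with $P_i\otimes P_j=P_{i+j}$ and $\Sigma=P_3\otimes-$. It is biexact because $P_i\otimes\Delta_j=\Delta_{i+j}$.

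Every distinguished triangle is isomorphic to one defined over $\mathbb F_2$. Since $K_1(\cA)=(k^\times)^2$ vanishes for $k=\mathbb F_2$, the defect is zero for every $k$. So $V(\cA)$ is a symmetric categorical ring.

However, $\Delta_0\otimes\Delta_0$ has no Verdier structure. In this diagram $x'=P_0$, $x=y'=P_1$, $x''=y=z'=P_2$, and all maps are $\epsilon$. The diagonal map vanishes, so $A=P_2\oplus P_3$, with $y\to A$ the inclusion and $A\to\Sigma x'$ the projection. By \eqref{eq:oct}, the maps $x''\to A$ and $z'\to A$ are both equal to $(1,\epsilon_2)$. But $A\to y''$ must compose with the first to give $\epsilon_2$, and with the second to give $0$.
\end{ex}

The remaining examples come from the following construction. For $F=0$ it is a trivial extension in the sense of Verasdanis \cite{Ve}.

\begin{lemma}\label{lem:tt}
Let $F\colon\cT_1\times\cT_2\to\cT_3$ be a bilinear biexact functor of $k$-linear triangulated categories. Then $\cT(F)=\gr\times\cT_1\times\cT_2\times\cT_3$ has a symmetric tensor triangulated structure, with unit $k\in\gr$, whose restriction to $\cT_1\times\cT_2$ is $F$.
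\end{lemma}

\begin{proof}
Enrich each $\cT_i$ in graded vector spaces by means of the groups $\Hom(x,\Sigma^ny)$. Functors commuting with suspension are then graded functors. Anticommutativity of $s^1$ and $s^2$ says that $F$ is a graded bifunctor for the Koszul rule.

Form the graded category whose objects are those of the $\cT_i$, together with an object $\mathbf1$ with endomorphism ring $k$. There are no nonzero maps between the four pieces. Let $\mathbf1$ be a strict unit. For objects and morphisms of $\cT_1$ and $\cT_2$, put
\[
x_1\otimes x_2=x_2\otimes x_1=F(x_1,x_2),\qquad
f_1\otimes f_2=(-1)^{|f_1||f_2|}f_2\otimes f_1=F(f_1,f_2),
\]
and let all other products be zero. Every triple product not involving $\mathbf1$ vanishes. So this is a graded symmetric monoidal category, whose constraints are identities or maps between zero objects.

Its completion under shifts and finite direct sums is $\cT(F)$, which thus inherits a graded symmetric monoidal structure. On each factor, tensoring with a fixed object is a finite sum of shifts of functors of the following kinds: the identity, $F(x_1,-)$, $F(-,x_2)$, and graded functors out of $\gr$. All of these are exact.
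\end{proof}

\begin{ex}\label{ex:small}
The category $\cT(E_\lambda)$ is the bounded derived category of $k\times kA_2\times kA_2\times k$. By Lemma \ref{lem:twist}, its defect is nonzero for all $\lambda\in k^\times$ with at most one exception. So over every field other than $\mathbb F_2$ there is a Hom-finite symmetric tensor triangulated category with $V^\otimes(\cT)\neq V(\cT)$.
\end{ex}

\begin{thm}\label{thm:counter}
Let $F\colon(\cD_a\times\cD_{a'})\times(\cD_a\times\cD)\to K^b(\cB_2)$ be the direct sum of $\Phi_2$ and $\Phi_1'$, and let $\cT=\cT(F)$.
\begin{enumerate}
\item There is no categorical ring structure on $V(\cT)$ whose product on $\pi_0$ is that of the Grothendieck ring $K_0(\cT)$.
\item There are a distinguished triangle $x\to y\to z\to\Sigma x$ in $\cT$ and an element $\gamma\in K_1(\cT)$ such that
\[
(-\otimes y)_*\gamma\neq(-\otimes x)_*\gamma+(-\otimes z)_*\gamma.
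\]
\end{enumerate}
\end{thm}

\begin{proof}
Projection to the last factor, followed by Proposition \ref{prop:sign}, gives a homomorphism $\sgn\colon K_1(\cT)\to\{\pm1\}$.

(1) Let $p,q\in K_0(\cT)$ be the classes of $(\RR,0,0)$ in the two copies of $\cD_a$. Since $[Q]=0$ in $K_0(\cA)$, the class $[a]$ is twice the class of $(\RR,0,0)$. Lemma \ref{lem:kill}(3) therefore gives $2p=2q=0$. The product $pq$ is the class of $\RR\in K^b(\cB_2)$. So $\eta(pq)$ is the determinant of the transposition of $\RR\oplus\RR$, and $\sgn\eta(pq)=-1$. Thus $\eta(pq)\notin2K_1(\cT)$, and Lemma \ref{lem:moore} excludes a categorical ring with this product.

(2) Let $\xi\in G(\cD_{a'})$ be the sum of the images of $\xi_0$ under the two inclusions of $\cA$. Then $\partial\xi=-[a']=0$. By Proposition \ref{prop:exact}, $\xi=\rho\gamma$ for some $\gamma\in K_1(\cD_{a'})\subseteq K_1(\cT)$. Let $\Delta$ be the triangle $(0,0,\Delta_0)$ in the factor $\cD$ of $\cT$. By the definition of $\Phi$ and Lemma \ref{lem:twist}, $\omega(\xi,\Delta)$ is the image of the real number
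\[
\omega_{E_1}(\xi_0,\Delta_0)\cdot\omega_{E_{-1}}(\xi_0,\Delta_0)=-\omega_{E_1}(\xi_0,\Delta_0)^2.
\]
Its sign is $-1$. By \eqref{eq:failure}, $(-\otimes\partial\cl\Delta)_*\gamma\neq0$, which is the assertion.
\end{proof}

\end{document}
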